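# Classical solutions of the Bellman equation and the sharp order of smoothness in incomplete markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study optimal investment for a general utility whose relative risk aversion lies between constants $0<c_1<c_2$ and is Hölder continuous in log-wealth. In incomplete stochastic factor models of any dimension, we prove that a locally bounded value function is a classical solution of the Bellman equation, and that Merton's feedback rule is optimal. No growth conditions on the coefficients are needed. The key step determines how much smoothness the value function inherits in an arbitrary continuous semimartingale market. The critical order is
$$p_*=\frac{2}{1-\sqrt{c_1/c_2}}.$$
In particular, for uniformly smooth risk aversion, the value function is always $C^3$ if $c_2<9c_1$, and it can fail to be three times differentiable if $c_2>9c_1$. In factor models with bounded smooth coefficients there is no such threshold, and the value function is $C^\infty$.

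## 1. Introduction

Throughout, $U\in C^2(0,\infty)$ satisfies $U'>0$ and
$$c_1\le A(x):=-\frac{xU''(x)}{U'(x)}\le c_2,\qquad 0<c_1<c_2<\infty. \tag{1}$$
For non-integer $\gamma>0$, let $\|A\|_\gamma$ be the norm of $A\circ\exp$ in the Hölder space $C_b^\gamma(\mathbb R)$. For example, $\|A\|_\gamma<\infty$ for $\gamma<1$ if the relative prudence $-xU'''/U''$ is bounded.

The interest rate is zero. The value function is $u(x)=\sup\mathbb E\,U(X_T)$, the supremum being over nonnegative wealth processes $X=x+\int H\,dS$. We write $a=-xu''/u'$.

### 1.1 Previous results

Kramkov and Schachermayer [KSch] proved that $u\in C^1$. Kramkov and Sîrbu [KS] proved that $u$ is twice differentiable in $x$ under (1) and a sigma-boundedness condition, which holds for continuous prices. They pointed to the related question of classical solvability of the Bellman equation [KS, Remark 1].

Beyond second order, Mostovyi, Sîrbu and Zariphopoulou [MSZ] proved analyticity for utilities with completely monotone inverse marginal in stochastically dominant markets; see also [MZ]. In that setting the dual optimizer is independent of wealth up to a scalar, as in a complete market.

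In incomplete factor models, classical solutions are known for homothetic utilities, for which the wealth variable separates [Z1, P, AT]. For general utilities they are known when there is no factor [BMZ]. Regularity and verification for a general utility in an incomplete factor model are open problems discussed by Zariphopoulou [Z2]. The closest results I know are these.

- Nadtochiy and Zariphopoulou [NZ] obtain a viscosity solution of the marginal equation and $\varepsilon$-optimal feedback portfolios.
- Mania and Tevzadze [MT] derive a backward stochastic PDE under regularity assumptions on the value function.
- Fromm and Imkeller [FI] construct a Lipschitz decoupling field for utilities on the whole line with $-U''$ log-concave, when the market price of risk is bounded. They leave the half-line case open.

### 1.2 New results

Let $W$ be a multidimensional Brownian motion with its own filtration, and let $D\subset\mathbb R^d$ be open. The *factor model* is
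$$dZ=b(t,Z)\,dt+\Sigma(t,Z)\,dW,\qquad dS^i/S^i=\mu^i(t,Z)\,dt+\sigma^i(t,Z)\,dW.$$

**Assumption (F).** The coefficients are locally Hölder on $[0,T]\times D$, and $b,\Sigma$ are locally Lipschitz in $z$, uniformly in $t$. The matrices $\Sigma\Sigma^\top$ and $\sigma\sigma^\top$ are invertible at each point. From every initial point, $Z$ stays in $D$ up to time $T$.

Put $\lambda=\sigma^\top(\sigma\sigma^\top)^{-1}\mu$ and $P=\sigma^\top(\sigma\sigma^\top)^{-1}\sigma$. Then $P$ is an orthogonal projection and $P\lambda=\lambda$. Positive wealth processes are the solutions of
$$dX=X\,P\pi\cdot(\lambda\,dt+dW).$$
Write $\zeta=(t,z)$, $\nabla=\nabla_z$ and $L=b\cdot\nabla+\frac12\operatorname{tr}(\Sigma\Sigma^\top\nabla^2)$. Let $u(\zeta,x)$ be the value function started from $\zeta$. The Bellman equation and Merton's feedback rule are
$$u_t+Lu-\frac{|\lambda u_x+P\Sigma^\top\nabla u_x|^2}{2u_{xx}}=0,\qquad u(T,z,x)=U(x), \tag{2}$$
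$$\hat\pi=-\frac{\lambda u_x+P\Sigma^\top\nabla u_x}{x\,u_{xx}}. \tag{3}$$
Equation (2) is fully nonlinear and degenerate.

**Theorem 1 (classical solution).** *Assume (1), (F), and $\|A\|_\gamma<\infty$ for some $\gamma\in(0,1)$. Suppose that $u(\cdot,1)$ is locally bounded on $(0,T]\times D$.*

*(a) The function $u$ is continuous for $0<t\le T$. For $0<t<T$, the derivative $u_t$ and all derivatives of order at most two in $(z,x)$ exist and are locally Hölder. Moreover $u_{xx}<0$, and (2) holds.*

*(b) From every initial point with $t>0$, the equation $dX=X\hat\pi(t,Z,X)\cdot(\lambda\,dt+dW)$ has a pathwise unique positive strong solution up to time $T$. This solution is the optimal wealth process.*

Local boundedness is necessary for (a). It is automatic if $U$ is bounded above or if $\lambda$ is bounded. Assumption (F) covers the Kim–Omberg model and the Heston model under Feller's condition.

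The proof rests on a result that needs no Markov structure. A *continuous market* is a continuous semimartingale $S$ for which $(1,S)/X^\circ$ is a local martingale for some strictly positive wealth process $X^\circ$. This holds whenever there is an equivalent local martingale measure. The filtration satisfies the usual conditions, has trivial $\mathcal F_0$, and is otherwise arbitrary.

**Theorem 2 (sharp order of smoothness).** *Let $p_*=2/(1-\sqrt{c_1/c_2})$.*

*(a) Let $\gamma\in(0,p_*-2)$ be a non-integer. Assume (1) and $\|A\|_\gamma<\infty$. In every continuous market with $u<\infty$, the function $u$ is locally $C^{2+\gamma}$, and*
$$c_1\le a\le c_2,\qquad \|a\|_\gamma\le C(c_1,c_2,\gamma,\|A\|_\gamma).$$
*The constant does not depend on the market or the horizon.*

*(b) For all $c_1<c_2$ there are a one-stock Brownian market with an equivalent martingale measure, and a $C^\infty$ utility satisfying (1) with $A$ constant near $0$ and near $\infty$, with the following property. The function $u$ is finite, but for no $s>p_*$ is $u(1+\varepsilon)$ equal to a polynomial in $\varepsilon$ plus $O(|\varepsilon|^s)$.*

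Thus the threshold for $N$ derivatives is $c_2/c_1=(N/(N-2))^2$. The endpoint case is not decided here.

**Theorem 3 (smoothness).** *In the factor model let $D=\mathbb R^d$. Suppose that $b,\Sigma,\lambda,P$ and all their derivatives are bounded, and that $\Sigma\Sigma^\top$ is uniformly positive definite. Assume (1) and $\|A\|_\gamma<\infty$ for all $\gamma$. Then, whatever the ratio $c_2/c_1$, the functions $u$ and $\hat\pi$ are $C^\infty$ for $0<t<T$, and $\hat\pi$ is bounded.*

### 1.3 Methods and standard tools

From [KS] we take a change of measure and the idea of bounding $u$ from both the primal and the dual side. We observe that the linearized optimality condition is a Beltrami equation in which a martingale transform replaces the Beurling transform. We solve it by Bojarski's Neumann series [Bo]. The counterexample adapts the staircase constructions of [Bu, AFS]. Theorem 3 uses the small-BMO commutator method of [CFL].

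We use linear parabolic Schauder theory [F, K] and the following two facts.

**Burkholder's inequality** [Bu, W]. If two martingales $F,G$ have the same initial value and the same quadratic variation, then $\|G_T\|_q\le(q^*-1)\|F_T\|_q$ for $1<q<\infty$. Here $q^*=\max(q,q/(q-1))$.

**Campanato's criterion** [C, K]. Let $\beta>0$ be a non-integer and fix $N\ge\lfloor\beta\rfloor$. A bounded function is locally $C^\beta$ if and only if, on every small ball of radius $r$, it is within $Cr^\beta$ of a polynomial of degree at most $N$, with $C$ locally uniform. The equivalence is quantitative. It also holds with parabolic cylinders, degrees and Hölder spaces.

## 2. Proof of Theorem 2(a)

### 2.1 Two orthogonal martingales

By [KSch, Proposition 3.1 and Theorem 3.2] and [KS, Lemma 3], $u$ is $C^1$ and strictly concave. For each $x$ there is a unique optimal wealth process $X$. There is also a process $Y$ such that:

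- $Y_0=u'(x)$ and $Y_T=U'(X_T)$;
- $XY$ is a strictly positive martingale;
- $\tilde XY$ is a supermartingale for every nonnegative wealth process $\tilde X$.

An equivalent martingale measure is not needed for this. Apply Proposition 3.1 of [KSch] to the market $(1,S)/X^\circ$. Multiplying the primal set by $X_T^\circ/X^\circ_0$ and dividing the dual set by it preserves the bipolar relations, so Theorem 3.2 of [KSch] applies.

Fix $x$, define $d\mathbb R/d\mathbb P=X_TY_T/(X_0Y_0)$, and put $S^X=(1,S)/X$. Wealth processes divided by $X$ are exactly the stochastic integrals of $S^X$. Let $(X',Y')$ be the optimal pair for another capital $x'$, and set
$$\rho=X'/X,\qquad \kappa=Y'/Y.$$

**Lemma 4.** *Under $\mathbb R$, the processes $S^X$, $\rho$ and $\kappa$ are local martingales, $\rho\kappa$ is a martingale, and $[\kappa,S^X]=0$. In particular $[\kappa,\rho]=0$.*

*Proof.* Let $M$ be a component of $S^X-S^X_0$, stopped so as to be bounded. For small $\eta$, both $X(1\pm\eta M)$ are nonnegative wealth processes. So both $1\pm\eta M$ are $\mathbb R$-supermartingales, and $M$ is a martingale. Hence $S^X$ and its stochastic integral $\rho$ are continuous local martingales.

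The same argument at $x'$ shows that $XY'$ and $(1,S)Y'$ are $\mathbb P$-local martingales. Thus $\kappa$ and $\kappa S^X$ are $\mathbb R$-local martingales. It follows that $[\kappa,S^X]$ is a continuous local martingale of finite variation, so it vanishes. Finally, $\rho\kappa$ is an $\mathbb R$-martingale because $X'Y'$ is a $\mathbb P$-martingale. ∎

**Lemma 5.** *Almost surely, $\kappa_t$ lies between $\rho_t^{-c_1}$ and $\rho_t^{-c_2}$ for all $t$.*

*Proof.* Let $g_-(r)$ and $g_+(r)$ be the minimum and the maximum of $r^{-c_1}$ and $r^{-c_2}$. Both are continuous and decreasing. The claim holds at $T$ by (1).

Fix a rational $r>0$. The process $\Phi=(\rho-r)^+(\kappa-g_+(r))^+$ vanishes at $T$. By Tanaka's formula and Lemma 4, its factors are nonnegative local submartingales with zero covariation. So $\Phi$ is a local submartingale. Since $0\le\Phi\le\rho\kappa$, it is a submartingale, and therefore $\Phi\equiv0$.

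The same argument applies to the bounded process $(r-\rho)^+(g_-(r)-\kappa)^+$. Varying $r$ gives $g_-(\rho)\le\kappa\le g_+(\rho)$. ∎

### 2.2 The linear problem

In the rest of this section, norms are taken under $\mathbb R$. Let $\Pi$ be the orthogonal projection of $L^2$ onto the terminal values of square-integrable martingales of the form $\int H\,dS^X$. Put $J=I-2\Pi$.

The martingale generated by $\Pi g$ is continuous, starts at zero, and is strongly orthogonal to the one generated by $g-\Pi g$. So $g$ and $Jg$ generate martingales with the same initial value and the same quadratic variation. By Burkholder's inequality, $J$ and $\Pi$ act on $L^q$ for $1<q<\infty$, with $\|J\|_{q\to q}\le q^*-1$.

**Lemma 6.** *Let $B$ be a random variable with values in $[c_1,c_2]$. Let $2<p<p_*$ and $q\in[p/(p-1),p]$. For each $f\in L^q$, the system*
$$\Pi m=m,\qquad \Pi n=0,\qquad n=Bm+f \tag{4}$$
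*has a unique solution in $L^q\times L^q$. The solution is linear in $f$, does not depend on $q$, and satisfies $\|m\|_q+\|n\|_q\le C(p,c_1,c_2)\|f\|_q$.*

*Proof.* Let $c=\sqrt{c_1c_2}$. Pairs satisfying the first two equations correspond bijectively to $w=n-cm\in L^q$, through $n=(w+Jw)/2$ and $m=(Jw-w)/(2c)$. The third equation becomes
$$w-\frac{B-c}{B+c}\,Jw=\frac{2c}{B+c}\,f.$$
We have
$$\Big|\frac{B-c}{B+c}\Big|\le\frac{\sqrt{c_2}-\sqrt{c_1}}{\sqrt{c_2}+\sqrt{c_1}}=\frac1{p_*-1},$$
while $\|J\|_{q\to q}\le p-1<p_*-1$. So the Neumann series converges. ∎

### 2.3 The expansion

Let $p=2+\gamma$ and $x'=x(1+\varepsilon)$. Constants below depend only on $c_1,c_2,\gamma$ and $\|A\|_\gamma$.

**Step 1: an $L^p$ bound.** Choose $c_1'<c_1$ and $c_2'>c_2$ such that $p$ is still below the critical exponent of $(c_1',c_2')$. Choose $\delta\in(0,\frac12]$ such that $(1-(1+r)^{-c_i})/r\in[c_1',c_2']$ for $0<|r|\le\delta$ and $i=1,2$. For $0<|\varepsilon|<\delta$ put
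$$\tau=\inf\{t:|\rho_t-1|\ge\delta\}\wedge T,\qquad m=\rho_\tau-1,\qquad n=1-\kappa_\tau.$$
By Lemma 5, $\rho$ and $\kappa$ are bounded up to $\tau$, and $n=Bm$ with $B\in[c_1',c_2']$. By Lemma 4,
$$\Pi(m-\varepsilon)=m-\varepsilon,\qquad \Pi n=0,\qquad \mathbb E_{\mathbb R}\,n=1-\frac{u'(x(1+\varepsilon))}{u'(x)}. \tag{5}$$
Apply Lemma 6 to the pair $(m-\varepsilon,n)$ with $f=\varepsilon B$. This gives
$$\|m\|_p+\|n\|_p\le C|\varepsilon|. \tag{6}$$

**Step 2: the nonlinear relation.** On $\{\tau=T\}$ we have $n=G(m)$, where
$$G(r)=1-\exp\Big(-\int_0^{\log(1+r)}A(X_Te^y)\,dy\Big).$$
The function $G$ is bounded in $C^{p-1}[-\frac12,\frac12]$, uniformly in $\omega$. Its Taylor coefficients $g_l$ at $0$ are bounded and do not depend on $\varepsilon$, and $g_1=A(X_T)$. Hence, for $1\le s\le p-1$,
$$\Big|n-\sum_{1\le l<s}g_lm^l\Big|\le C|m|^s. \tag{7}$$
This also holds on $\{\tau<T\}$, because there $|m|=\delta$ and $n$ is bounded.

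**Step 3: induction.** For real $s\in[1,p-1]$, let $(E_s)$ be the following statement.

> There are random variables $m_j,n_j$ for $1\le j<s$, not depending on $\varepsilon$, and for each $\varepsilon$ a random variable $H\ge0$ with $\|H\|_p\le C$, such that, with $\Theta=|\varepsilon|H$,
> $$|m|+|n|\le\Theta,\qquad |m_j|+|n_j|\le H^j,$$
> $$\Big|m-\sum_{1\le j<s}\varepsilon^jm_j\Big|+\Big|n-\sum_{1\le j<s}\varepsilon^jn_j\Big|\le\Theta^s.$$

Statement $(E_1)$ is (6). Assume $(E_s)$, and let $s<s'\le\min(s+1,p-1)$. Put $f_1=g_1$. For $j\ge2$, let $f_j$ be the coefficient of $\varepsilon^j$ in
$$\sum_{2\le l<s'}g_l\Big(\sum_{1\le i<s}\varepsilon^im_i\Big)^l,$$
so that $|f_j|\le CH^j$. Define $R$ by
$$n=g_1(m-\varepsilon)+\sum_{1\le j<s'}\varepsilon^jf_j+R.$$

We claim that $|R|\le C\Theta^{s'}$. On $\{\Theta\le1\}$ use (7). Replacing $m$ by its expansion in a power $m^l$ with $l\ge2$ costs $O(\Theta^{s+1})$. Discarding monomials of degree at least $s'$ costs $O(\Theta^{s'})$. On $\{\Theta>1\}$, each term of $R=n-g_1m-\sum_{2\le j<s'}\varepsilon^jf_j$ is $O(\Theta^{s'})$. This proves the claim.

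Thus $\|f_j\|_{p/j}\le C$ and $\|R\|_{p/s'}\le C|\varepsilon|^{s'}$. All these exponents lie in $[p/(p-1),p]$. Solve (4) with $B=g_1$ for each $f_j$ and for $R$ separately. By (5) and uniqueness, this expands $m$ and $n$ with coefficients bounded in $L^{p/j}$ and not depending on $\varepsilon$. The remainders $R_m,R_n$ have $L^{p/s'}$ norm $O(|\varepsilon|^{s'})$. With the new coefficients, $(E_{s'})$ holds once $H$ is replaced by
$$H+\sum_{1\le j<s'}(|m_j|+|n_j|)^{1/j}+|\varepsilon|^{-1}(|R_m|+|R_n|)^{1/s'}.$$

**Step 4: conclusion.** After finitely many steps we reach $(E_{p-1})$. Taking expectations and using (5), we get
$$\frac{u'(x(1+\varepsilon))}{u'(x)}=1-\sum_{1\le j<p-1}\varepsilon^j\,\mathbb E_{\mathbb R}n_j+O(|\varepsilon|^{p-1}).$$
The coefficients and the error constant are bounded uniformly in $x$.

Let $\psi=\log u'\circ\exp$. Then $\psi(y+h)-\psi(y)$ is a polynomial in $h$ with bounded coefficients, plus $O(|h|^{1+\gamma})$, uniformly in $y$. By Campanato's criterion, $a\circ\exp=-\psi'$ is bounded in $C_b^\gamma$. Lemma 5 at $t=0$ gives $c_1\le a\le c_2$. ∎

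## 3. Proof of Theorem 2(b)

We construct one market and two utilities, and show that the difference of their value functions is not smooth.

**A staircase.** Let $c=\sqrt{c_1c_2}$, $\theta=\sqrt{c_1/c_2}$ and $\phi_i(m)=1-(1+m)^{-c_i}$. Take $h>0$ with $(1+h)c<c_2$. Take $\delta\le\frac14$ so small that
$$\phi_1(m)<cm<(1+h)cm<\phi_2(m)\qquad(0<m\le\delta).$$

A *move* replaces one coordinate of a point $(m,n)$ by a two-valued random variable with the same mean. A *round* starts at $(m,cm)$ and has two moves.

1. Move the second coordinate either to $\phi_1(m)$, and stop, or to $(1+h)cm$.
2. If not stopped, move the first coordinate either to $\phi_2^{-1}((1+h)cm)$, and stop, or to $(1+h)m$.

As $m\to0$, the probability of completing a round without stopping tends to
$$\frac{1-\theta}{1+h-\theta}\cdot\frac{1-(1+h)\theta}{(1+h)(1-\theta)}=1-p_*h+O(h^2).$$
Given $p>p_*$, we can therefore choose $h$, and then $\delta$, so that this probability is at least $(1+h)^{-p}$ for all $m\le\delta$.

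Start at $(\varepsilon,c\varepsilon)$ with $\varepsilon=\delta(1+h)^{-N}$, and run $N$ rounds. If $(\delta,c\delta)$ is reached, make a last move of the second coordinate to $\phi_1(\delta)$ or $\phi_2(\delta)$. The walk ends with $0<m\le\delta$ on the graph of $\phi_1$ or of $\phi_2$. It ends at $(\delta,\phi_2(\delta))$ with probability at least $\eta\varepsilon^p$, where $\eta>0$ does not depend on $N$.

For each $k\ge1$, take such a walk with $p=p_*+1/k$. Denote its parameters by $\delta_k,N_k,\varepsilon_k$. The integers $N_k$ are chosen below.

**The utilities.** Choose a smooth $U$ satisfying (1), with $A=c_1$ on $[1,\frac54]$ and $A=c_2$ outside $(\frac34,\frac32)$. Choose a smooth $\tilde U$ equal to $U$ on $(0,\frac32]$, whose risk aversion lies in $[c_1,c_2)$ on $(\frac32,2)$ and equals $c_2$ on $[2,\infty)$. Then $\tilde U>U$ on $(\frac32,\infty)$.

**The market.** Let $(W,W')$ be a planar Brownian motion under $\mathbb Q$, and let $T=3$. Put $S=1$ on $[0,1]$ and $dS=S\,dW$ afterwards. Let $K$ be $\mathcal F_1$-measurable with $\mathbb Q(K=k)=2^{-k}$.

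On $\{K=k\}$, run the $k$-th walk during $[1,2]$. Each move has its own subinterval. Its outcome is decided by the increment of $W$ if $m$ moves, and by that of $W'$ if $n$ moves. Interpolate by conditional expectations, and keep $(m,n)$ constant after time $2$. On $[1,3]$ we obtain bounded positive martingales $\rho=1+m$ and $\kappa=1-n$. They are stochastic integrals of $W$ and $W'$ respectively.

Let $\Gamma$ be the event that the walk ends on the graph of $\phi_2$. Put
$$X_3=1+\tfrac12\mathbf 1_\Gamma\operatorname{sign}(W_3-W_2).$$
This is the terminal value of a wealth process $X$ with values in $[\frac12,\frac32]$, equal to $1$ on $[0,2]$. Define
$$d\mathbb P/d\mathbb Q=c_0/U'(X_3),$$
where $c_0$ is the normalizing constant. This density is bounded above and below by positive constants that do not depend on the $N_k$. In particular, the value functions $u,\tilde u$ of $U,\tilde U$ are finite. Put $\Delta=\tilde u-u\ge0$.

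**$\Delta$ vanishes on $(0,1]$.** Let $X'$ be a nonnegative wealth process starting at $x\le1$. Let $X''$ follow $X'$ until it meets $X$, and follow $X$ afterwards. Let $F$ be the event that they meet. Concavity and optional sampling give
$$\mathbb E[\tilde U(X'_3)-\tilde U(X''_3)]\le c_0\,\mathbb E_{\mathbb Q}[(X_3'-X_3)\mathbf 1_F]\le0.$$
Since $X''\le X\le\frac32$, we have $\tilde U(X_3'')=U(X_3'')$. Hence $\tilde u(x)\le u(x)$.

**$\Delta$ is large at $1+\varepsilon_k$.** By the choice of $U$, we have $U'(\rho_3X_3)=\kappa_3U'(X_3)$. On $\{K=k\}$, the process $\rho X$ is a wealth process on $[1,3]$ starting at $1+\varepsilon_k$. For any nonnegative wealth process $X'$ with this capital,
$$\mathbb E[U(X_3')-U(\rho_3X_3);K=k]\le c_0\,\mathbb E_{\mathbb Q}[\kappa_3(X_3'-\rho_3X_3);K=k]\le0.$$
The last inequality holds because, on $[1,3]$, $\kappa X'$ is a $\mathbb Q$-supermartingale and $\kappa\rho X$ is a $\mathbb Q$-martingale.

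So the $U$-optimal terminal wealth for the capital $1+\varepsilon_k$ equals $\rho_3X_3$ on $\{K=k\}$. Use it as a competitor for $\tilde U$. Keeping only the event where $K=k$, $\rho_3=1+\delta_k$ and $X_3=\frac32$, we get
$$\Delta(1+\varepsilon_k)\ge b_k\,\varepsilon_k^{p_*+1/k},$$
with $b_k>0$ independent of all the $N_j$. Choose $N_k$ so large that $\varepsilon_k\le\min(1/k,b_k^k)$. Then
$$\Delta(1+\varepsilon_k)\ge\varepsilon_k^{p_*+2/k}.$$

Suppose that both $u$ and $\tilde u$ had polynomial expansions at $1$ with error $O(|\varepsilon|^s)$ for some $s>p_*$. Since $\Delta$ vanishes to the left of $1$, we would get $\Delta(1+\varepsilon)=O(|\varepsilon|^s)$. This contradicts the last display. Hence $U$ or $\tilde U$ has the required property. ∎

## 4. Proof of Theorem 1

We measure time from the initial point $\zeta=(t,z)$ and write $\zeta_s=(t+s,Z_s)$. All problems are then defined on one Wiener space.

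The factor model is a continuous market, with $1/X^\circ=Y^\circ:=\mathcal E(-\int\lambda\cdot dW)$. Decrease $\gamma$ so that $\gamma<p_*-2$. Theorem 2(a) gives
$$c_1\le a(\zeta,\cdot)\le c_2,\qquad \|a(\zeta,\cdot)\|_\gamma\le C\qquad\text{for all }\zeta. \tag{8}$$

To treat $T$ as an interior time, for $t>T$ we freeze $b$ and $\Sigma$, and set $\lambda=0$, $P=0$, $u=U$. Steps 1–3 below use only the local boundedness of $\lambda$ and $P$, so they apply across $T$. All constants are locally uniform in $(\zeta,x)$.

### 4.1 Dynamic programming

**Lemma 7.** *The function $u$ is Borel. Let $\tau$ be a stopping time up to which $\zeta_s$ stays in a compact set. Then $u(\zeta,x)\ge\mathbb E\,u(\zeta_\tau,X_\tau)$ if $X$ has bounded $\pi$, and $u(\zeta,x)\le\mathbb E\,u(\zeta_\tau,X_\tau)$ if $X$ is optimal.*

*Proof.* We may assume $t+\tau\le T$. Consider strategies $\chi(Z)\pi$, where $\pi$ is bounded and progressive and $\chi\in C_c(D)$. Their terminal wealth is continuous in probability in $(\zeta,x)$, and has locally bounded moments of all real orders. Since $U$ grows polynomially in $x+1/x$, their expected utility is continuous in $(\zeta,x)$.

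The supremum of these continuous functions is $u$. To see this, first replace the optimal $X$ by $(1-\eta)X+\eta x$. Next stop trading when $Z$ leaves a large compact set or $\int|\pi|^2$ becomes large. Finally truncate $\pi$. The three losses can be made arbitrarily small, by concavity, Fatou's lemma and uniform integrability respectively.

By Lindelöf's theorem, $u=\sup_iV_i$ for countably many of these expected utilities $V_i$. In particular $u$ is Borel. At time $\tau$, switch to the best of the first $N$ corresponding strategies. The strong Markov property gives $u(\zeta,x)\ge\mathbb E\max_{i\le N}V_i(\zeta_\tau,X_\tau)$. Letting $N\to\infty$ proves the first inequality.

For the second, condition on the Brownian path up to $\tau$. The continuation of the optimal strategy is almost surely admissible from $(\zeta_\tau,X_\tau)$; see [CTT] for this standard conditioning argument. So its conditional expected utility is at most $u(\zeta_\tau,X_\tau)$. ∎

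For $\zeta$ in a compact set,
$$|u(\zeta,1)|\le C,\qquad C^{-1}\le u_x(\zeta,1)\le C. \tag{9}$$
The first bound follows from the hypothesis and $u\ge U$. By concavity, $u_x(\zeta,1)\le2(u(\zeta,1)-U(\frac12))$.

For the lower bound, let $X$ be optimal for the capital $1$. Then $\mathbb E[X_{T-t}Y^\circ_{T-t}]\le1$, and $Y^\circ_{T-t}>0$ is continuous in probability in $\zeta$. So $X_{T-t}$ is bounded in probability, uniformly on compact sets of $\zeta$. Now use $u_x(\zeta,1)=Y_0\ge\mathbb E\,U'(X_{T-t})$.

By (8) and (9), the quantities $|u|$, $u_x^{\pm1}$ and $|u_{xx}|^{\pm1}$ grow at most polynomially in $x+1/x$. So does the local $\gamma$-Hölder constant of $u_{xx}$ in $x$.

### 4.2 A two-sided mean value estimate

Let $Q_r=[t_0-r^2,t_0+r^2]\times\bar B_r(z_0)$, with $r\le1$, be a cylinder in a fixed compact set, centered at $\zeta_0$. Let $\tau_r$ be the first time $\zeta_s$ reaches its lateral boundary or its top. Then $\tau_r\le2r^2$.

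**Lemma 8.** *Let $\zeta\in Q_r$ and $\tau=\tau_r$. For constant vectors $\pi,\nu$, let*
$$dX=XP\pi\cdot(\lambda\,ds+dW),\qquad dY=Y(-\lambda+(I-P)\nu)\cdot dW,$$
*with $X_0=x>0$ and $Y_0=y>0$. Then, with $C$ locally uniform in $x,y,\pi,\nu$,*
$$0\le u(\zeta,x)-\mathbb E\,u(\zeta_\tau,X_\tau)\le C\,\|Y_\tau-u_x(\zeta_\tau,X_\tau)\|_{L^4(\mathbb P)}^2.$$

*Proof.* The left inequality is Lemma 7. Let $v(\zeta,y)=\sup_x(u(\zeta,x)-xy)$, and let $\hat X$ be optimal. Up to $\tau$, the process $\hat XY$ is a supermartingale and $XY$ is a martingale. By Lemma 7,
$$u(\zeta,x)\le\mathbb E[v(\zeta_\tau,Y_\tau)+\hat X_\tau Y_\tau]\le\mathbb E[v(\zeta_\tau,Y_\tau)+X_\tau Y_\tau].$$
At conjugate points $v_{yy}=-1/u_{xx}$. So Taylor's formula for $v(\zeta,\cdot)$ at the point $u_x(\zeta,x)$ gives
$$v(\zeta,y)+xy-u(\zeta,x)\le C(x+x^{-1}+y+y^{-1})^C\,(y-u_x(\zeta,x))^2.$$
The variables $X_\tau$ and $Y_\tau$ have bounded moments of all real orders, so the Cauchy–Schwarz inequality finishes the proof. ∎

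Write $\mathcal H_rg(\zeta)=\mathbb E_\zeta\,g(\zeta_{\tau_r})$. With $\pi=\nu=0$, Lemma 8 gives, on $Q_r$,
$$0\le u(\zeta,x)-\mathcal H_r[u(\cdot,x)](\zeta)\le Cr^2+C\|u_x(\zeta_{\tau_r},x)-y\|_4^2. \tag{10}$$

Let $e(g,r)=\inf_\ell\sup_{Q_r}|g-\ell|$, the infimum being over affine functions of $z$. For bounded Borel $g$ and $\theta\le\frac12$,
$$\operatorname*{osc}_{Q_{\theta r}}\mathcal H_rg\le C\theta\sup_{Q_r}|g|,\qquad e(\mathcal H_rg,\theta r)\le C\theta^2\sup_{Q_r}|g|. \tag{11}$$
For continuous $g$, this follows from the interior Schauder estimates for $\partial_t+L$. The inequalities are preserved under bounded pointwise limits, so they extend to Borel $g$.

Finally, (8) and (9) give
$$u_x(\zeta,x)=\frac{u(\zeta,x+h)-u(\zeta,x-h)}{2h}+O(h^{1+\gamma}). \tag{12}$$
So an error of size $\omega$ in $u$ produces an error of size $\omega^{\bar\gamma}$ in $u_x$, where
$$\bar\gamma=\frac{1+\gamma}{2+\gamma}>\frac12.$$
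The right side of (10) is quadratic in the error in $u_x$, and is therefore superlinear in $\omega$. This is what the gain $\gamma>0$ over [KS] provides.

### 4.3 Regularity

**Step 1: continuity.** Fix $x$, a radius $r_0$, small $h$ and $\theta$, and a large integer $N$. Let $r_j=\theta^jr_0$ and $F_j^\pm=\mathcal H_{r_j}[u(\cdot,x\pm h)]$.

By (10), $F_j^\pm\le u(\cdot,x\pm h)$. By the strong Markov property, $F_j^\pm\le F_{j+1}^\pm$ on $Q_{r_{j+1}}$. These functions are uniformly bounded. So for some $j\le N$, and for both signs,
$$F^\pm_{j+1}(\zeta_0)-F_j^\pm(\zeta_0)\le C/N.$$
Let $\zeta\in Q_{r_{j+2}}$ and $\tau=\tau_{r_{j+1}}$. By (11),
$$\mathbb E_\zeta|u(\zeta_\tau,x\pm h)-F_j^\pm(\zeta_0)|\le F_{j+1}^\pm(\zeta)-F_j^\pm(\zeta)+C\theta\le C(N^{-1}+\theta).$$
Take $y=(F_j^+-F_j^-)(\zeta_0)/(2h)$. This is an average of values of $u_x$, so it lies in a fixed compact subset of $(0,\infty)$. By (12),
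$$\mathbb E_\zeta|u_x(\zeta_\tau,x)-y|\le C\eta,\qquad \eta:=h+(N^{-1}+\theta)/h.$$
Since $u_x$ is bounded, (10) and (11) now give
$$\operatorname*{osc}_{Q_{r_{N+2}}}u(\cdot,x)\le C(\theta+\eta^{1/2}).$$
Choosing first $h$, and then $N$ and $\theta$, makes this arbitrarily small. So $u$ has a locally uniform modulus of continuity.

**Step 2: Hölder continuity.** Suppose that $\operatorname{osc}_{Q_r}u(\cdot,x')\le\omega$ whenever $|x'-x|\le\omega^{1/(2+\gamma)}$. By (12), $\operatorname{osc}_{Q_r}u_x(\cdot,x)\le C\omega^{\bar\gamma}$. Then (10) with $y=u_x(\zeta_0,x)$, together with (11), gives
$$\operatorname*{osc}_{Q_{\theta r}}u(\cdot,x)\le C(\theta\omega+r^2+\omega^{2\bar\gamma}). \tag{13}$$

Fix $\theta\le\frac12$ with $C\theta\le\frac14$. Put $\omega_j=2^{-j}\omega_0$, with $\omega_0$ so small that $C\omega_0^{2\bar\gamma-1}\le\frac18$. By Step 1, choose $r_0$ with $Cr_0^2\le\omega_0/8$ such that $\operatorname{osc}_{Q_{r_0}}u(\cdot,x)\le\omega_0$ for all $x$ in a given compact interval.

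By induction, (13) gives $\operatorname{osc}_{Q_{\theta^jr_0}}u(\cdot,x)\le\omega_j$. At step $j$, the interval of values of $x$ loses $\omega_j^{1/(2+\gamma)}$ at each end. The total loss is arbitrarily small if $\omega_0$ is small. Hence $u\in C^{\beta_0}$ for some $\beta_0\in(0,1)$.

Here and below, $C^\beta$ means the parabolic Hölder class in $\zeta$, with bounds locally uniform in $(\zeta,x)$.

**Step 3: $u_x\in C^{1+\alpha}$.** Suppose that $u\in C^\beta$ with $\beta<2$, and that none of $\beta$, $\bar\gamma\beta$, $2\bar\gamma\beta$ equals $1$. Taking $h=r^{\beta/(2+\gamma)}$ in (12) gives $e(u_x,r)\le Cr^{\bar\gamma\beta}$. So $u_x\in C^{\bar\gamma\beta}$ by Campanato's criterion.

If $\bar\gamma\beta<1$, then (10) gives $|u-\mathcal H_ru|\le Cr^{2\bar\gamma\beta}$ on $Q_r$. Let $\ell$ attain $e(u,r)$. Then $|\nabla\ell|\le Cr^{\min(\beta,1)-1}$, and therefore
$$|\mathcal H_r\ell-\ell|\le Cr^2|\nabla\ell|\le Cr^{2\bar\gamma\beta}.$$
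Applying (11) to $u-\ell$, we get
$$e(u,\theta r)\le C\theta^2e(u,r)+Cr^{2\bar\gamma\beta}.$$
Since $2\bar\gamma\beta<2$, iteration with a small fixed $\theta$ gives $e(u,r)\le Cr^{2\bar\gamma\beta}$. Thus $u\in C^{2\bar\gamma\beta}$.

Decrease $\beta_0$ slightly to avoid the exceptional exponents. Since $2\bar\gamma>1$, finitely many repetitions lead to $\bar\gamma\beta>1$. Hence $u_x\in C^{1+\alpha}$ for some $\alpha>0$.

Taking difference quotients in $x$ and using (8) shows that $u_{xx}$ is Hölder in $\zeta$. Taking difference quotients in $z$ shows that $\nabla u_x$ is Hölder in $x$. Decrease $\alpha$ so that $u_{xx}$, $\nabla u_x$ and, for $t<T$, all the coefficients are jointly $\alpha$-Hölder. Then so is
$$f:=-\frac{|\lambda u_x+P\Sigma^\top\nabla u_x|^2}{2u_{xx}}.$$

**Step 4: the equation.** Fix $(\zeta_0,x)$ with $t_0<T$. Functions written without arguments are evaluated at this point. Put $\xi=\Sigma^\top\nabla u_x$. Start at $\zeta_0$, let $\tau=\tau_r$ with $r$ small, and use Lemma 8 with
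$$y=u_x,\qquad \pi=\hat\pi,\qquad \nu=\xi/y.$$
By the Burkholder–Davis–Gundy inequalities and Step 3, the following hold in every $L^q$, $q<\infty$:
$$\begin{aligned}
X_\tau-x&=x\pi\cdot W_\tau+O(r^{1+\alpha}),\\
Y_\tau-y&=(-\lambda y+(I-P)\xi)\cdot W_\tau+O(r^{1+\alpha}),\\
u_x(\zeta_\tau,x)-y&=\xi\cdot W_\tau+O(r^{1+\alpha}),\\
u_x(\zeta_\tau,X_\tau)-y&=(\xi+xu_{xx}\pi)\cdot W_\tau+O(r^{1+\alpha}).
\end{aligned}$$
Large and small values of $X_\tau$ are controlled by the polynomial bounds that follow (9).

By (3), $xu_{xx}\pi=-\lambda y-P\xi$. So the main terms in the second and fourth lines agree, and Lemma 8 gives
$$u(\zeta_0,x)=\mathbb E\,u(\zeta_\tau,X_\tau)+O(r^{2+2\alpha}).$$
Also $\mathbb E[X_\tau-x]=x\pi\cdot\lambda\,\mathbb E\tau+O(r^{2+\alpha})$. Taylor's formula in $x$ therefore gives
$$\mathbb E[u(\zeta_\tau,X_\tau)-u(\zeta_\tau,x)]=\big(x\pi\cdot(\lambda y+\xi)+\tfrac12x^2u_{xx}|\pi|^2\big)\mathbb E\tau+O(r^{2+\alpha}).$$
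The expression in parentheses equals $f(\zeta_0,x)$. Since $\mathbb E\tau\ge r^2/C$, we obtain
$$u(\zeta_0,x)=\mathbb E\Big[u(\zeta_\tau,x)+\int_0^\tau f(\zeta_s,x)\,ds\Big]+o(\mathbb E\tau)\qquad(r\to0). \tag{14}$$

Fix a cylinder with top time $t_1<T$. Let $w$ be the classical solution of $(\partial_t+L)w=-f(\cdot,x)$ that equals $u(\cdot,x)$ on the top and the lateral boundary. For $\eta>0$, put
$$g=\pm(u(\cdot,x)-w)-\eta(t_1-t).$$
Let $\zeta_0$ be a point of the cylinder that is on neither the top nor the lateral boundary. By (14) and Itô's formula, $\mathbb E\,g(\zeta_{\tau_r})>g(\zeta_0)$ for small $r$. So the continuous function $g$ attains its maximum on the top or the lateral boundary, where $g\le0$. Letting $\eta\to0$ gives $u(\cdot,x)=w$.

Thus (2) holds, and $u\in C^{2+\alpha}$ by the Schauder estimates. Since $u$ is locally Lipschitz in $x$, interpolation shows that $u_t$, $\nabla u$ and $\nabla^2u$ are also Hölder in $x$. This proves (a).

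**Step 5: verification.** Let $X$ be a positive wealth process, with $\pi=P\pi$. By Itô's formula and (2), the drift of $u(\zeta_s,X_s)$ is
$$\tfrac12X_s^2\,u_{xx}(\zeta_s,X_s)\,|\pi_s-\hat\pi(\zeta_s,X_s)|^2\le0.$$
For the optimal $X$, apply the second inequality of Lemma 7 along a localizing sequence. It forces the drift to vanish. So the optimal wealth process solves the feedback equation.

Let $X$ and $X'$ be two solutions with the same initial value. Then
$$u\big(\zeta_s,\tfrac12(X_s+X'_s)\big)-\tfrac12u(\zeta_s,X_s)-\tfrac12u(\zeta_s,X_s')$$
is a nonnegative local supermartingale starting at zero, so it vanishes. Strict concavity gives $X=X'$. This proves (b). ∎

## 5. Proof of Theorem 3

**Uniform estimates.** Freeze the coefficients for $t<0$. Consider the normalized utilities
$$\frac{U(x_0\,\cdot)-U(x_0)}{x_0U'(x_0)},\qquad x_0>0.$$
They all have the same $c_1$, $c_2$ and $\|A\|_\gamma$. Since $\lambda$ is bounded, $Y^\circ$ has bounded moments of all real orders. So (9) holds for these utilities, uniformly in $x_0$ and $\zeta$.

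The constants in Steps 1–3 of Section 4.3 depend only on (8), (9) and bounds for the coefficients. Consequently, uniformly on $[0,T]\times\mathbb R^d\times(0,\infty)$ and for the parabolic distance in $\zeta$:

- $\log u_x$ is Lipschitz in $(\zeta,\log x)$;
- $a$ is $\alpha$-Hölder in $(\zeta,\log x)$;
- $\hat\pi=(\lambda+P\Sigma^\top\nabla\log u_x)/a$ is bounded.

Let $(X,Y)$ be the optimal pair from $(\zeta,x)$. By Theorem 1(b), the continuation of $X$ after time $s$ is optimal from $(\zeta_s,X_s)$. Taking the conditional expectation of $X_{T-t}U'(X_{T-t})$ gives
$$Y_s=u_x(\zeta_s,X_s).$$

**Small oscillation.** Work on a time interval $[0,h]$ with $h\le\min(1,T-t)$, and put $A_s=a(\zeta_s,X_s)$. Under $\mathbb P$, the process $(Z,\log X)$ has bounded coefficients. So for every stopping time $\vartheta\le h$, the density ratio $X_hY_h/(X_\vartheta Y_\vartheta)$ has a bounded conditional second moment. By Cauchy–Schwarz,
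$$\mathbb E_{\mathbb R}\Big[\sup_{\vartheta\le s\le h}|A_s-A_\vartheta|^2\,\Big|\,\mathcal F_\vartheta\Big]\le Ch^\alpha.$$

Identify an $\mathcal F_h$-measurable variable with the $\mathbb R$-martingale it generates. If $|B-A_\tau|\le\eta$ for some stopping time $\tau\le h$, the last display gives
$$\|B\|_{\mathrm{BMO}(\mathbb R)}\le C(h^{\alpha/2}+\eta). \tag{15}$$

**Lemma 6 for large $p$.** We claim that the conclusion of Lemma 6 holds for any $p>2$ and any $B\in[c_1/2,2c_2]$, provided $\|B\|_{\rm BMO}$ is small in terms of $p,c_1,c_2$.

All martingales here are continuous. Put $\Phi(g)=\int_0^hg\,dB+\langle B,g\rangle_h$. The standard paraproduct inequalities [BB, DT] state that
$$\|\Phi(g)\|_q\le C_q\|B\|_{\rm BMO}\|g\|_q,\qquad 1<q<\infty.$$
Since $\Pi\int B\,dg=\int B\,d(\Pi g)$, integration by parts gives
$$[\Pi,B]g:=\Pi(Bg)-B\,\Pi g=\Pi\Phi(g)-\Phi(\Pi g).$$
So the commutator has small norm on $L^q$ for $q\in[p/(p-1),p]$.

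On the range of $\Pi$, put $T_B=\Pi B$. Then
$$T_{1/B}T_B-I=\Pi B^{-1}[\Pi,B],\qquad T_BT_{1/B}-I=-\Pi[\Pi,B]B^{-1}.$$
Hence $T_B$ is invertible by a Neumann series. System (4) is equivalent to $T_Bm=-\Pi f$ and $n=Bm+f$. This proves the claim.

**Smoothness in $x$.** Fix any non-integer $p>2$. Repeat Section 2.3 on $[0,h]$, with $u_x(\zeta_h,\cdot)$ in place of $U'$.

In Step 1, the identity $Y_s=u_x(\zeta_s,X_s)$, applied to both optimal pairs, gives $n=Bm$ with $|B-A_\tau|\le C\delta^\alpha$. In Steps 2 and 3, $g_1=A_h$. By (15), the claim applies to both $B$ and $g_1$ once $h$ and $\delta$ are small. The required smallness does not depend on $(\zeta,x)$.

The argument therefore bounds $\sup_z\|a(t,z,\cdot)\|_{p-2}$ in terms of $\sup_z\|a(t+h,z,\cdot)\|_{p-2}$, for all sufficiently small $h$. Finitely many steps back from $T$ give $\sup_\zeta\|a(\zeta,\cdot)\|_{p-2}<\infty$. Since $p$ is arbitrary, every $\partial_x^ju$ exists and is locally bounded.

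**Smoothness in $\zeta$.** Suppose that $u\in C^\beta$ on $\{0<t<T\}$ for a non-integer $\beta>2$. For any $j$ and $N$ there is a finite difference formula
$$\partial_x^ju(\zeta,x)=k^{-j}\sum_iw_i\,u(\zeta,x+ik)+O(k^N).$$
On a cylinder of radius $r$, take $k=r^{\beta/(N+j)}$. Then $\partial_x^ju$ is within $Cr^{\beta N/(N+j)}$ of a polynomial of parabolic degree less than $\beta$. By Campanato's criterion, $\partial_x^ju\in C^{\beta'}$ for every $\beta'<\beta$.

Hence $f\in C^{\beta'-1}$. The Schauder estimates for $(\partial_t+L)u=-f$ then give $u\in C^{\beta'+1}$ for non-integer $\beta'\in(2,\beta)$. Starting from Theorem 1 and iterating, we find that all mixed derivatives of $u$ are locally bounded. So $u$ is smooth, and by (3) so is $\hat\pi$. ∎
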